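\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{open}{Open Problem}

\title{Two Short Proofs That Convex Polyhedra Bloom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Demaine, Demaine, Hart, Iacono, Langerman, and O'Rourke proved that every
  unfolding of a convex polyhedron blooms continuously after linearly many
  extra cuts, and that the source unfolding blooms with no extra cuts.
  We give simpler proofs of both theorems.  The first uses a new motion,
  which opens every hinge almost flat before flattening any.  The second uses
  a single inequality for distances measured around the polyhedron.
\end{abstract}

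\section{Introduction}

A cardboard box starts out as a flat blank.  For the blank to be of any use,
it must fit on one sheet without overlapping itself, and its panels must be
able to swing into place without running into one another.  For convex
polyhedra, both requirements can always be met.  This paper gives short
explanations of why the second one can.

\paragraph{Unfolding.}
Let $Q$ be a convex polyhedron in $\mathbb R^3$.  Cut its surface along a
polygonal tree that contains all the vertices and may run across facets.
What remains is an open disk $U$, which maps to the plane by a local
isometry, its \emph{development}.  We have an \emph{unfolding} when the
development is one-to-one.  Every $Q$ has unfoldings, for example the source
unfolding \cite{SS86,MP08} and the star unfolding \cite{AO92}.
The edges of $Q$ meet $U$ in finitely many open segments, the \emph{hinges},
and these divide $U$ into \emph{faces}, each contained in a facet of~$Q$.
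Each hinge separates $U$, so the faces and hinges are the nodes and arcs of a
\emph{dual tree}.  The unfolding is \emph{serpentine} if this tree is a path.
To \emph{refine} an unfolding is to add cuts.

\paragraph{Blooming.}
A \emph{continuous blooming} moves $U$ from its position on $Q$ to its
development by turning the hinges, keeping the faces rigid and never bringing
two points of $U$ together.  For nonconvex polyhedra there are unfoldings with
no such motion, as Biedl, Lubiw, and Sun showed \cite{BLS05}.
Connelly conjectured that every convex polyhedron has an unfolding that blooms
with no dihedral angle ever decreasing; see \cite[Section~9]{MP08}.
Demaine, Demaine, Hart, Iacono, Langerman, and O'Rourke \cite{DDH11} proved
the conjecture twice, once for a refinement of an arbitrary unfolding and once
for the source unfolding.  We know of no other proofs.

\paragraph{Our results.}
We reprove both results of \cite{DDH11} in full.  As there, the motions have
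linearly many steps, and each step opens one hinge at constant speed.

Section~\ref{sec:path} treats refinements, by way of serpentine unfoldings.
The proof in \cite{DDH11} passes through three algorithms, each removing some
of the contacts left by the one before.  It uses a central projection, and a
separate argument for consecutive hinges whose edges share a vertex.
We keep two of its ideas: separating faces by supporting planes, and stopping
a hinge just short of flat.  The change is to stop \emph{every} hinge short,
by suitably graded amounts.  One algorithm then suffices, and it no longer
matters whether hinges are parallel, concurrent, or collinear.

Section~\ref{sec:source} treats the source unfolding.  The proof in
\cite{DDH11} maintains a moving auxiliary polyhedron for each shortest path,
deduces that moving subtrees avoid certain planes, and then examines the
possible kinds of collision.  We measure all distances in one fixed space, the
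exterior of $Q$, and exclude every collision at once by the triangle
inequality.  This also covers motions that open many branches simultaneously.
The underlying fact is that a shortest path, partly unwound along its tangent,
is still shortest in the exterior.  This idea is due to Milka \cite{Mil79};
see \cite[Section~12]{LP18} and the problem ``Involute of geodesic'' in
\cite{Pet}.  We prove the polyhedral version that we need.

\paragraph{Notation.}
Root the dual tree at some face.  Consider a hinge on a line $\ell$, and let
$\psi\in(0,\pi)$ be the exterior dihedral angle of $Q$ there.  Measure
\emph{azimuth} around $\ell$ so that the parent face has azimuth $0$, the
child face has azimuth $\pi-\psi$, and $Q$ lies in between.  Let $R(\theta)$
be the rotation about $\ell$ that adds $\theta$ to the azimuth.
A \emph{configuration} assigns each hinge an opening angle
$\theta\in[0,\psi]$.  The hinge is \emph{closed} if $\theta=0$, \emph{flat}
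if $\theta=\psi$, and \emph{ajar} otherwise.

Suppose that the tree path from the root to the face of a point $y$ crosses
hinges $1,\dots,m$.  (A point on a hinge counts as part of the parent face.)
Set
\[
  y_m=y, \qquad y_{j-1}=R_j(\theta_j)\,y_j \quad (j=m,\dots,1).
\]
Then $y_j$ is where $y$ lies if the face just beyond hinge $j$ is held in its
original place, and $y_0$ is where $y$ lies if the root is held.
The configuration is \emph{intersection-free} if $y\mapsto y_0$ is
one-to-one on~$U$.

\section{Blooming a Refinement in Two Passes}
\label{sec:path}

The reduction to serpentine unfoldings is that of \cite{DDH11}, which adapts
a construction of Arkin, Held, Mitchell, and Skiena \cite{AHMS96}.
We include it for completeness.

\begin{lemma}\label{lem:refine}
  Linearly many extra cuts make any unfolding serpentine.
\end{lemma}

\begin{proof}
  Draw the dual tree in $U$ without crossings, with a node inside each face
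  and a polygonal arc crossing each hinge once, and cut along it.  Every hinge
  splits into two halves.  A face with $r$ hinges splits into $r$ pieces, each
  bordering two half-hinges.  A walk around the drawn tree visits all pieces
  and half-hinges in a single cycle, and cutting one half-hinge turns that
  cycle into a path.  This last cut also joins the new cuts to the old ones,
  so the cuts again form a tree.  Since $U$ has only shrunk, its development
  is still one-to-one.  We have used one cut per original face.

  If the cuts must be straight, first triangulate the faces, treat the
  diagonals as hinges during the construction, and draw the tree through
  centroids and midpoints.  The number of segments is then linear in the
  number of corners of the faces.
\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:path}
  Every serpentine unfolding of a convex polyhedron has a continuous blooming.
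\end{theorem}

\begin{corollary}
  Every unfolding of a convex polyhedron has a refinement, with linearly many
  extra cuts, that has a continuous blooming.
\end{corollary}

Let $f_0,\dots,f_k$ be the faces in order, with $f_0$ the root.  Let $F_j$ be
the facet containing $f_j$, and let $H_j$ be its plane.  Hinge $j$ joins
$f_{j-1}$ to $f_j$ and lies on the edge $e_j=F_{j-1}\cap F_j$ of~$Q$.
The motion depends on angles $\beta_j\in(0,\psi_j)$, to be chosen in
Lemma~\ref{lem:boxes}.

\begin{algorithm}[Path-TwoPass]
  First, for $j=1,\dots,k$, raise $\theta_j$ from $0$ to $\beta_j$.
  Second, for $j=1,\dots,k$, raise $\theta_j$ from $\beta_j$ to $\psi_j$.
\end{algorithm}

Thus $(\theta_1,\dots,\theta_k)$ always has one of the two forms
\begin{equation}\label{eq:forms}
\begin{aligned}
  &(\beta_1,\dots,\beta_{p-1},\ \theta_p,\ 0,\dots,0)
     &&\text{with } 0\le\theta_p\le\beta_p,\\
  &(\psi_1,\dots,\psi_{p-1},\ \theta_p,\ \beta_{p+1},\dots,\beta_k)
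     &&\text{with } \beta_p\le\theta_p\le\psi_p.
\end{aligned}
\end{equation}

The plan is to enclose everything beyond $f_j$ in a convex polyhedron standing
on $F_j$, and to open hinge $j$ so far that this polyhedron is tipped clear of
$H_{j-1}$.  Say that a point is \emph{above} $H_j$ if it lies strictly on the
same side as the interior of~$Q$.  Say that a convex polyhedron \emph{rests on}
$F_j$ if it contains $Q$ and has $F_j$ as a facet.

\begin{lemma}\label{lem:tilt}
  Let $K$ rest on $F_j$, and let $\eta\in(0,\psi_j]$ be its exterior dihedral
  angle at $e_j$.  If $\psi_j-\eta<\theta<\psi_j$, then all of $R_j(\theta)K$
  except $e_j$ is above $H_{j-1}$.  For $K=Q$, this holds whenever
  $0<\theta<\psi_j$.
\end{lemma}

\begin{proof}
  The polyhedron $K$ meets the axis of hinge $j$ in its edge $e_j$, and its
  other points have azimuths in $[\eta-\psi_j,\ \pi-\psi_j]$.  Adding $\theta$
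  moves this interval into $(0,\pi)$.  For $K=Q$ we have $\eta=\psi_j$.
\end{proof}

\begin{lemma}\label{lem:boxes}
  There are polyhedra $K_0,\dots,K_k$, with $K_j$ resting on $F_j$, and angles
  $\beta_j\in(0,\psi_j)$ such that, for $j=1,\dots,k$:
  \begin{enumerate}
  \item[(a)] if $\beta_j\le\theta<\psi_j$, then all of $R_j(\theta)K_j$ except
    $e_j$ is above $H_{j-1}$;
  \item[(b)] $K_{j-1}$ contains $R_j(\beta_j)K_j$, and contains $R_j(\theta)Q$
    for all $0\le\theta\le\beta_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Work backward from $K_k=Q$.  Given $K_j$, Lemma~\ref{lem:tilt} supplies a
  $\beta_j$ satisfying~(a).  As $\theta$ runs from $0$ to $\beta_j$, the
  rotation $R_j(\theta)$ carries each vertex $v$ of $Q$ along a circular arc of
  angle less than~$\pi$.  Enclose this arc in the triangle formed by its chord
  and its two end tangents; if $v\in e_j$, the triangle is just~$v$.
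  Let $K_{j-1}$ be the convex hull of these triangles and $R_j(\beta_j)K_j$.
  Then (b) holds, and in particular $K_{j-1}\supseteq Q$.

  If $v\notin e_j$ has azimuth $\alpha\in[0,\pi-\psi_j]$, the corners of its
  triangle have azimuths $\alpha$, $\alpha+\beta_j/2$, and
  $\alpha+\beta_j<\pi$.  So all three are above $H_{j-1}$, except for $v$
  itself when $v\in F_{j-1}$.  Together with (a), this shows that $K_{j-1}$ is
  the hull of finitely many points, each in $F_{j-1}$ or above $H_{j-1}$.
  Hence $K_{j-1}$ rests on $F_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
  Stop Path-TwoPass at any moment, and let $y$ be a point of the closure
  of~$f_m$.  We first show that, for every ajar hinge $j\le m$,
  \begin{equation}\label{eq:axis}
    y_{j-1}\in H_{j-1} \quad\Longrightarrow\quad y_j\in e_j .
  \end{equation}
  If $\theta_j<\beta_j$, then all later hinges are closed, so $y_j=y\in Q$ and
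  Lemma~\ref{lem:tilt} gives~\eqref{eq:axis}.  If $\theta_j\ge\beta_j$, then by
  (a) it is enough to show that $y_j\in K_j$.  By \eqref{eq:forms}, each hinge
  $n$ with $j<n\le m$ has either $\theta_n=\beta_n$, or $\theta_n<\beta_n$ and
  $y_n=y\in Q$.  Either way, (b) shows that $y_n\in K_n$ implies
  $y_{n-1}\in K_{n-1}$.  Starting from $y_m\in Q\subseteq K_m$, we obtain
  $y_j\in K_j$.

  Now suppose that $y$ meets a point $x$ of the closure of $f_i$, where
  $i\le m$.  This means that $y_i=x$, so $y_i\in H_i$.  By \eqref{eq:forms},
  the hinges $i+1,\dots,m$ come in the order flat, ajar, closed, with some
  kinds possibly absent.  The property $y_{j-1}\in H_{j-1}$ passes to
  $y_j\in H_j$ across a flat hinge because $R_j(\psi_j)H_j=H_{j-1}$, and across
  an ajar hinge by~\eqref{eq:axis}.  Therefore $y_j\in e_j$ for every ajar
  hinge $j$ among $i+1,\dots,m$.

  Each of these rotations is thus applied to a point of its own axis, so we may
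  change their angles at will and still have $y_i=x$.  In the first pass no
  hinge is flat; closing the ajar hinges shows that $x$ and $y$ coincide
  on~$Q$.  In the second pass no hinge is closed; flattening the ajar hinges
  shows that $x$ and $y$ coincide in the development.  For $x,y\in U$, either
  conclusion gives $x=y$.
\end{proof}

The proof shows that even the cut boundaries of the faces touch only at pairs
of points that touch on $Q$ or in the development.

\section{Blooming the Source Unfolding from the Leaves}
\label{sec:source}

The source unfolding from a point $s$ cuts along the closure of the set of
points having more than one shortest path to $s$ on the surface.  The source
$s$ is not a vertex, since otherwise these cuts would miss a vertex.  Root the
dual tree at the face containing $s$, or at either adjacent face if $s$ lies on
a hinge.  We analyze the same motion as \cite{DDH11}.

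\begin{algorithm}[Tree-Unroll \cite{DDH11}]
  Flatten the hinges one at a time, in post-order.
\end{algorithm}

Call a configuration \emph{leaf-first} if, whenever a hinge is not closed, all
hinges in the subtree beyond it are flat.  Tree-Unroll passes only through such
configurations.

We use two standard facts about shortest paths and the source unfolding
\cite{SS86,MP08}.
\begin{enumerate}
\item[(S1)] Each $x\in U$ is joined to $s$ by a shortest path $\gamma_x$ that
  stays in $U$ and develops to a straight segment.
\item[(S2)] A shortest path from $s$ is determined by its initial direction and
  its length.
\end{enumerate}
Being straight, $\gamma_x$ crosses no hinge twice.  So it crosses exactly the
hinges on the tree path from the root to the face of $x$, in order.  (If $s$
lies on the first of these hinges, we count that as a crossing at~$s$.)

Let $D(p,q)$ be the infimum of the lengths of paths in space from $p$ to $q$
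that avoid the interior of~$Q$.  For points of $\partial Q$ this is the usual
surface distance, because the nearest-point map onto $Q$ sends such paths into
$\partial Q$ without lengthening them \cite[Section~1.2]{Sch14}.
Our one tool says that opening a hinge can only increase~$D$.  The case
$c\in A$ in its proof is the trapezoid comparison of \cite{DDH11}.

\begin{lemma}\label{lem:wedge}
  Fix a hinge with axis $\ell$, and let $A$ be the closed half-plane bounded by
  $\ell$ that contains the child face.  For all $p\in A$, $z\in\partial Q$, and
  $0\le\theta\le\psi$,
  \[
    D(z,p)\le D(z,R(\theta)p).
  \]
\end{lemma}

\begin{proof}
  Let $p'=R(\theta)p$, and let $B$ be the closed half-plane opposite to
  $R(\theta)A$.  Then $B$ and $A$ bound the wedge of azimuths
  $[\theta-\psi,\ \pi-\psi]$.  This wedge contains $Q$, and $p'$ is not in its
  interior.  So $A\cup B$ avoids the interior of $Q$, and every path from $z$
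  to $p'$ passes through some point $c\in A\cup B$.  The part of the path after
  $c$ has length at least $|cp'|$.  It suffices to replace that part by a path
  from $c$ to $p$ in $A\cup B$ of length at most $|cp'|$.

  If $c\in A$, take the segment $cp$.  Since $c$ and $p$ have the same azimuth,
  $|cp|\le|cp'|$ by the law of cosines.  If $c\in B$, the segment $cp'$ meets
  $\ell$ at a point~$w$.  Take $cw$ followed by $wp$, and note that
  $|wp|=|wp'|$.
\end{proof}

\begin{theorem}\label{thm:source}
  Every leaf-first configuration of a source unfolding of a convex polyhedron
  is intersection-free.  In particular, Tree-Unroll is a continuous blooming.
\end{theorem}

\begin{proof}
  Let $x\in U$, and let $\gamma_x$ cross hinges $1,\dots,m$.  If hinge $j$ is
  not closed, then hinges $j+1,\dots,m$ are flat.  So $x_j$ is the endpoint of
  the straight continuation of $\gamma_x$ beyond hinge $j$, and lies in the
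  half-plane $A$ of that hinge.  This has two consequences.
  First, Lemma~\ref{lem:wedge} applies at each hinge that is not closed, giving
  \begin{equation}\label{eq:far}
    D(z,x)\le D(z,x_0) \qquad\text{for all } z\in\partial Q.
  \end{equation}
  Second, let $a$ be the point where $\gamma_x$ first crosses a hinge that is
  not closed, or let $a=x$ if there is none.  The part of $\gamma_x$ up to $a$
  has not moved, and the rest has become the segment $ax_0$, which lies in a
  supporting plane of~$Q$.  Hence
  \begin{equation}\label{eq:near}
    D(s,a)+D(a,x_0)\le D(s,x).
  \end{equation}

  Now suppose that $x_0=y_0$, naming the two points so that
  $D(s,x)\le D(s,y)$.  Apply \eqref{eq:far} to $y$ with $z=a$, and then
  apply~\eqref{eq:near}:
  \[
    D(s,y)\ \le\ D(s,a)+D(a,y)\ \le\ D(s,a)+D(a,y_0)\ \le\ D(s,x)\ \le\ D(s,y).
  \]
  Equality holds throughout.  So following $\gamma_x$ to $a$, and then a
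  shortest surface path to $y$, gives a shortest path from $s$ to $y$ of the
  same length as~$\gamma_x$.  If $a\ne s$, the two paths also start in the same
  direction, and $x=y$ by~(S2).

  Since $D(s,x)=D(s,y)$, the same argument applies with $x$ and $y$ exchanged.
  This leaves only the case $a=s$ for both points.  Then either $x=y=s$, or $s$
  lies on a hinge that is not closed and both points lie in the subtree beyond
  it.  That subtree is flat, hence congruent to part of the development, so
  again $x=y$.
\end{proof}

Inequalities \eqref{eq:far} and \eqref{eq:near} pass to limits.  So the same
argument shows that points on the boundaries of faces can meet other points
only if they coincide on~$Q$.

Nothing in this section depends on the dimension.  Miller and Pak \cite{MP08}
construct the source unfolding of a convex polytope in $\mathbb R^n$, from a
source inside a facet, as an open polyhedral ball satisfying (S1) and~(S2).
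With ridges in place of edges, the proofs above apply unchanged, and give the
blooming that they conjectured in every dimension.

\section{Open Problems}

Lemma~\ref{lem:wedge} applies only to points in the half-plane of the child
face, which is why Theorem~\ref{thm:source} needs the leaf-first condition.
Our argument therefore does not settle the following question from
\cite{DDH11}.

\begin{open}
  Is every configuration of a source unfolding intersection-free?
\end{open}

The polyhedra $K_j$ of Lemma~\ref{lem:boxes} keep a face away from its
descendants, but they say nothing about two different branches of the dual
tree.  So we also leave open a question raised in \cite{MP08}.

\begin{open}
  Does every unfolding of a convex polyhedron bloom without any refinement?
\end{open}

\begin{thebibliography}{AHMS96}

\bibitem[AHMS96]{AHMS96}
E.~M. Arkin, M.~Held, J.~S.~B. Mitchell, and S.~S. Skiena.
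Hamiltonian triangulations for fast rendering.
\emph{The Visual Computer}, 12(9):429--444, 1996.

\bibitem[AO92]{AO92}
B.~Aronov and J.~O'Rourke.
Nonoverlap of the star unfolding.
\emph{Discrete \& Computational Geometry}, 8(3):219--250, 1992.

\bibitem[BLS05]{BLS05}
T.~Biedl, A.~Lubiw, and J.~Sun.
When can a net fold to a polyhedron?
\emph{Computational Geometry: Theory and Applications}, 31(3):207--218, 2005.

\bibitem[DDH$^+$11]{DDH11}
E.~D. Demaine, M.~L. Demaine, V.~Hart, J.~Iacono, S.~Langerman, and
J.~O'Rourke.
Continuous blooming of convex polyhedra.
\emph{Graphs and Combinatorics}, 27(3):363--376, 2011.  arXiv:0906.2461.

\bibitem[LP18]{LP18}
N.~Lebedeva and A.~Petrunin.
On the total curvature of minimizing geodesics on convex surfaces.
\emph{St.~Petersburg Mathematical Journal}, 29(1):139--153, 2018.
arXiv:1511.07911.

\bibitem[Mil79]{Mil79}
A.~D. Milka.
Shortest lines on convex surfaces (in Russian).
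\emph{Doklady Akademii Nauk SSSR}, 248(1):34--36, 1979.

\bibitem[MP08]{MP08}
E.~Miller and I.~Pak.
Metric combinatorics of convex polyhedra: cut loci and nonoverlapping
unfoldings.
\emph{Discrete \& Computational Geometry}, 39(1--3):339--388, 2008.

\bibitem[Pet]{Pet}
A.~Petrunin.
\emph{PIGTIKAL (Puzzles in Geometry That I Know and Love)}.
arXiv:0906.0290.

\bibitem[Sch14]{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, 2014.

\bibitem[SS86]{SS86}
M.~Sharir and A.~Schorr.
On shortest paths in polyhedral spaces.
\emph{SIAM Journal on Computing}, 15(1):193--215, 1986.

\end{thebibliography}

\end{document}
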